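# Dispersive Shock Waves Driven by a Leaky Piston at Any Interaction Strength and Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the piston problem of the 1D Bose gas for a smooth piston of finite height, within Euler-scale generalized hydrodynamics. For every interaction strength, temperature, piston speed and piston height, we prove that there is exactly one steady flow over the piston. It fixes the leak current and the entire coarse-grained shock profile. At zero temperature the piston is sealed, choked or transparent, and we determine both boundaries exactly. The critical speed of a sealed piston is the Fermi rapidity, which equals twice the speed of sound only at weak coupling. In that limit we obtain closed formulas for the leak rate, the peak density and both shock edge velocities. They extend the hard-wall Whitham predictions tested in a recent atom-chip experiment to its leaky regime, which had been described only by simulation.

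*Introduction —* A piston pushed into a dissipationless fluid launches a dispersive shock wave (DSW), an oscillating region whose two edges move at different speeds. Schüttelkopf *et al.* [1] recently measured both speeds in a quasi-1D Bose gas. They compared them with Whitham's solution for an impenetrable piston and the zero-temperature Gross-Pitaevskii equation (GPE) [2,3]. Their optical piston has a finite height, however. It leaks at high speed, and eventually the expanding shock disappears.

Penetrable obstacles have been studied in the GPE by matching a dispersionless transcritical flow to a DSW [4–6]. This gives the threshold for full transmission and the solution with a shock detached from the obstacle. Attached shocks were treated by truncating a DSW built on the same dispersionless flow [5].

Beyond mean field, the natural tool is generalized hydrodynamics (GHD) [7,8]. It describes coarse-grained shocks as split Fermi seas [9] and reduces to Whitham theory at weak coupling [10,11]. Reference [11] treats a hard piston below the critical speed. Hübner [12] formulated stationary GHD at a smooth obstacle as a fixed-point problem for an effective Hamiltonian, and solved it for hard rods. He showed that the solution need not be unique when collisions cause a time delay, as they also do in the Bose gas. The existence and uniqueness theorem of Ref. [13] does not include an external potential.

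Here we prove that the Bose gas piston problem has a unique solution at all couplings and temperatures. We classify it at zero temperature and evaluate it at weak coupling, including the attached regime reached by a fast leaky piston. Proofs are in the End Matter.

*Setup —* We consider the Lieb-Liniger gas [14] with contact coupling $g>0$ and $\hbar=m=1$. It starts at rest, with density $n_0$ and temperature $T$. A local state is an occupation $\vartheta(\lambda)$ of rapidities. Define

$$
\mathcal Pf(\lambda)=\int p(\lambda-\lambda')f(\lambda')\,d\lambda',\qquad p(\lambda)=\frac{g/\pi}{g^2+\lambda^2},
$$

and the dressing $f^{\rm dr}=f+\mathcal P(\vartheta f^{\rm dr})$. The density is $n=\int\vartheta\,1^{\rm dr}d\lambda/2\pi$, and quasiparticles move at $v^{\rm eff}=\lambda^{\rm dr}/1^{\rm dr}$. In a potential $V(x)$, GHD reads [7,8]

$$
\partial_t\vartheta+v^{\rm eff}\partial_x\vartheta-V'\partial_\lambda\vartheta=0. \tag{1}
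$$

The thermal occupation $\vartheta_T$ is even and nonincreasing in $|\lambda|$ [15]. For $T>0$ it has Gaussian tails and a maximum $\theta<1$. For $T=0$ it is the indicator of $[-Q,Q]$, where $Q$ is the Fermi rapidity, and $\theta=1$. Throughout, occupations are bounded by $\theta$ and have Gaussian tails, or bounded support if $T=0$.

*The piston —* The piston moves at speed $v_p>0$. In its frame, $x=z-v_pt$, the potential falls monotonically from $U$ at the *top* to $0$ at the *foot*, over a distance large compared with microscopic lengths. The gas arrives from the right with occupation $\vartheta_{\rm in}(\lambda)=\vartheta_T(\lambda+v_p)$. The region behind the piston is initially empty.

As in Refs. [5,12], we seek the long-time flow as a stationary *layer* on the slope, joined to flows that depend only on $x/t$. Using $V\in[0,U]$ as the coordinate on the slope, the layer obeys

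$$
\begin{aligned}
&\partial_V(\vartheta\lambda^{\rm dr})=\partial_\lambda(\vartheta\,1^{\rm dr}),\\
&\vartheta(0,\lambda)=\vartheta_{\rm in}(\lambda)\quad\text{where }v^{\rm eff}(0,\lambda)<0,\\
&\vartheta(U,\lambda)=0\quad\text{where }v^{\rm eff}(U,\lambda)>0 .
\end{aligned}\tag{2}
$$

The difficulty is that reflected atoms alter the velocities of incoming ones. Even the set on which the boundary data are imposed is unknown.

*Framework —* Following Ref. [12], introduce

$$
G=\int_{-\infty}^{\lambda}\vartheta\,\lambda^{\rm dr}d\lambda',\qquad H=\tfrac12\lambda^2+V+\mathcal PG. \tag{3}
$$

Equation (2) gives $\partial_VG=\vartheta1^{\rm dr}$, and hence

$$
\partial_\lambda H=\lambda^{\rm dr},\qquad \partial_VH=1^{\rm dr},\qquad dG=\vartheta\,dH .
$$

The occupation is therefore transported along level curves of $H$.

Our main step is to write this transport using only order-preserving operations. For a trial function $H$, let

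$$
H^\downarrow(V,\lambda)=\min_{\lambda'\le\lambda}H(V,\lambda'),\qquad h_*=\min_\lambda H(U,\lambda),
$$

$$
B=\min\{H,\max(H^\downarrow,h_*)\}.
$$

For $0<\sigma<\theta$, the set $\{\vartheta_{\rm in}>\sigma\}$ is an interval with endpoints $\alpha_\sigma<\beta_\sigma$. Put $h_\sigma^+=H^\downarrow(0,\alpha_\sigma)$ and $h_\sigma^-=H^\downarrow(0,\beta_\sigma)$. With "med" denoting the middle of three numbers, define

$$
\Gamma(h)=\int_0^\theta\big[\operatorname{med}(h_\sigma^-,h,h_\sigma^+)-h_\sigma^+\big]\,d\sigma,
$$

$$
\mathcal F[H]=\tfrac12\lambda^2+V+\mathcal P\,\Gamma(B). \tag{4}
$$

*Results —* Our first result covers all parameters.

**Theorem 1.** *For every $g>0$, $T\ge0$, $v_p>0$ and $U>0$, problem (2) has exactly one solution. Its Hamiltonian is the unique fixed point of $\mathcal F$ with $H-\lambda^2/2$ bounded and continuous. The occupation is $\Gamma'(H)$, except where both $v^{\rm eff}>0$ and $H>h_*$, where it vanishes. The leak current is*

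$$
J=-\Gamma(h_*)/2\pi .
$$

*For $T>0$, iterating $\mathcal F$ converges to $H$ geometrically with ratio $\theta$.*

There is thus no bistability. At $T>0$ the leak never vanishes, and the reflected atoms have a sharp maximal rapidity $b$, given by $H(0,b)=h_*$.

The layer also fixes the flow ahead of the piston. Let $\lambda_0(V)$ be the zero of $v^{\rm eff}(V,\cdot)$. For $\kappa\ge\lambda_0(0)$, let $\vartheta^\kappa$ equal $\vartheta_{\rm in}(\lambda)$ for $\lambda<\kappa$ and $\vartheta(0,\lambda)$ for $\lambda>\kappa$. This state occupies the ray

$$
z/t=v_p+v^{\rm eff}[\vartheta^\kappa](\kappa), \tag{5}
$$

which increases strictly with $\kappa$. Equation (5) gives the whole coarse-grained profile.

At $T=0$ the incoming sea has edges $\lambda_{1,2}=-v_p\mp Q$. Let $\mu_{\rm eq}(n)$ and $c(n)$ be the ground-state chemical potential and sound speed, with $\mu_0=\mu_{\rm eq}(n_0)$ and $v_s=c(n_0)$. Define

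$$
W(J)=\min_{n>0}\Big[\mu_{\rm eq}(n)+\frac{J^2}{2n^2}\Big],\qquad
U_-=\mu_0+\frac{v_p^2}{2}-W(n_0v_p). \tag{6}
$$

For any state at the foot, write $\mu=H(0,\lambda_1)$, computed from Eq. (3). Let $U_+$ be the value of $\mu$ for the mirror-symmetric state that fills $\big||\lambda|-v_p\big|<Q$. For $v_p\le Q$, this is the chemical potential of the ground state with Fermi rapidity $Q+v_p$.

**Theorem 2.** *Let $T=0$ and $U\ge\mu_0$, so that the piston can confine the gas at rest. Exactly one of the following holds.*

1. ***Sealed**, if and only if $U\ge U_+$. Then $J=0$, and the foot state is the mirror-symmetric one.*
2. ***Transparent**, if and only if $v_p>v_s$ and $U\le U_-$. Then $J=n_0v_p$, and the gas ahead is undisturbed.*
3. ***Choked** otherwise. The flow at the top is exactly sonic, and*
$$
\mu=U+W(J). \tag{7}
$$
*The foot state is either $[\lambda_1,b]$, or $[\lambda_1,\lambda_2]\cup[a,b]$ with $H(0,a)=H(0,\lambda_2)$. In both cases $b>\lambda_2$ and $H(0,b)=\mu-2\pi J$.*

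In cases 1 and 3, let $b$ be the outermost edge of the foot state. Equation (5) then describes a DSW with edge velocities

$$
v_+=v_p+v^{\rm eff}[\vartheta_{\rm in}](b),\qquad v_-=v_p+v^{\rm eff}[\vartheta(0,\cdot)](\kappa_-). \tag{8}
$$

Here $\kappa_-=\lambda_2$ for a single sea (*detached* shock), and $\kappa_-$ is the inner edge $a$ of the reflected sea for a split one (*attached* shock).

For a sealed piston the sea splits at $v_p=Q$. The critical speed is therefore the Fermi rapidity, which tends to $2v_s$ at weak coupling and to $v_s$ for hard-core bosons. In the hard-core limit $W=\pi J$, and the choked solution reduces to the free-fermion values $J=(\lambda_1^2-2U)/4\pi$ and $v_+=v_p+\sqrt{2U}$.

*Weak coupling —* The experiment [1] has $\gamma=g/n_0\approx0.002$. We now work at $T=0$ and to leading order in $\gamma$. We measure densities, velocities and energies in units of $n_0$, $v_s$ and $\mu_0$, and write $v=v_p$.

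The solution depends on one amplitude $s$, defined so that the maximum density next to the piston is $(1+s)^2$. For a detached shock, $\max(0,v-1)\le s\le v/2$ and

$$
\begin{aligned}
\mu&=(1+s)^2+\tfrac12(v-2s)^2,\qquad J=(1+s)^2(v-2s),\\
v_-&=1+s,\qquad v_+=2(1+2s)-\frac1{1+2s}.
\end{aligned}\tag{9}
$$

For an attached shock, $0\le s\le\min(1,v-1)$ and

$$
\begin{aligned}
\mu&=\tfrac12v^2+1+s^2,\qquad J=v(1-s^2),\\
v_-&=v+\frac{2s(v-1-s)K(M)}{(v-1+s)E(M)-(v-1-s)K(M)},\\
v_+&=2(v+s)-\frac1{v+s},\qquad M=\frac{4s}{v^2-(1-s)^2},
\end{aligned}\tag{10}
$$

where $K$ and $E$ are the complete elliptic integrals. In the choked regime, $s$ is the unique root of $U=\mu-\tfrac32J^{2/3}$.

Equation (9) recovers the detached solution of Refs. [5,6]. Equation (10) is new. In it, the wave train extends onto the slope, and the density next to the piston oscillates between $(1-s)^2$ and $(1+s)^2$. The reflected fraction $R=s^2$ obeys

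$$
\tfrac12v^2+1+R=U+\tfrac32\big[v(1-R)\big]^{2/3}. \tag{11}
$$

Setting $J=0$ gives $s=v/2$ or $s=1$, and Eqs. (9) and (10) become the hard-wall formulas used in Ref. [1]. The regime boundaries are

$$
U_+=\begin{cases}(1+v/2)^2,&v\le2,\\ v^2/2+2,&v\ge2,\end{cases}
\qquad U_-=\tfrac12v^2+1-\tfrac32v^{2/3}. \tag{12}
$$

The expression for $U_-$ agrees with Refs. [4,5]. Above the critical speed, the height needed to seal the piston keeps growing although the peak density stays at $4n_0$. For example, $U=5\mu_0$ is sealed only up to $\sqrt6\,v_s$.

Let $v_c$ be the speed at which $U_-=U$. Near it, Eq. (11) gives $s\propto\sqrt{v_c-v}$. Hence $v_+$ passes through a maximum and then falls. At $v_c$ the two edges meet at $2v_c-1/v_c$, and the amplitude vanishes. Beyond $v_c$, only the layer moving rigidly with the piston remains.

*Comparison with experiment —* Reference [1] reports that leakage begins at $v\approx1.6$. By Eq. (12) this corresponds to $U\approx3.24$. With no further input, Eqs. (10) and (11) give:

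| $v$ | 2.0 | 2.5 | 3.0 | 3.2 |
|---|---|---|---|---|
| $R$ | 0.87 | 0.60 | 0.27 | 0.12 |
| $J$ | 0.27 | 0.99 | 2.19 | 2.82 |
| $v_-$ | 2.19 | 3.70 | 5.11 | 5.72 |
| $v_+$ | 5.52 | 6.25 | 6.75 | 6.80 |
| $v_+$ (hard wall) | 5.67 | 6.71 | 7.75 | 8.16 |

Transparency sets in at $v_c\approx3.35$. This is consistent with the narrow, rigidly moving structure observed for $v>3$.

The reported parameters give $v_s\approx1.8\ \mu$m/ms and a box length $L\approx70\ \mu$m. The initial loss rate $Jv_s/L$ is then about $2.5\%$/ms at $v=2.5$ and $5.6\%$/ms at $v=3$. The measured rates range from $2.1$ to $6\%$/ms.

This is a consistency check, and the agreement is incomplete. Both measured edges saturate near $v=2.3$, whereas the ideal $v_+$ peaks near $v=3.15$ and the ideal $v_-$ keeps rising. The measured edges are extracted from imaged profiles at finite times, with a nonuniform piston and transverse broadening. We model none of these effects.

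*Conclusion —* The finite-height piston problem of the 1D Bose gas has a unique hydrodynamic solution at every coupling and temperature. At zero temperature, its thresholds and shock edges follow from the Lieb-Liniger integral equations, and they become explicit at weak coupling.

The theorems concern the long-time matched problem (2). We have not proved that a given start-up relaxes to it, and the weak-coupling formulas are leading-order asymptotics. The predicted crossover of the critical speed from $2v_s$ to $v_s$ could be tested in strongly interacting gases.

## End Matter

*Monotonicity of the velocity —* We need the following fact, due to Ref. [16], and include a short proof. In every state, $v^{\rm eff}-\lambda$ is bounded and

$$
\partial_\lambda v^{\rm eff}\ge 1/1^{\rm dr}>0. \tag{13}
$$

Boundedness follows from the decay of $\vartheta$. Put $\nu=\vartheta1^{\rm dr}\ge0$ and $A=\sup\mathcal P\nu$. Then $v^{\rm eff}$ is the fixed point of the map $\mathcal A$ defined by

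$$
(1+A)\,\mathcal Af=\lambda+Af-\int p(\lambda-\lambda')\nu(\lambda')[f(\lambda)-f(\lambda')]\,d\lambda'.
$$

On functions with $f-\lambda$ bounded, $\mathcal A$ contracts the sup norm by $A/(1+A)$. Differentiating gives

$$
(1+A)(\mathcal Af)'=1+(A-\mathcal P\nu)f'-\int p'(\lambda-\lambda')\nu(\lambda')[f(\lambda)-f(\lambda')]\,d\lambda'.
$$

If $f$ is nondecreasing, the last term is nonnegative, because $p'(y)$ has the sign of $-y$. Iteration from $f=\lambda$ thus shows that $v^{\rm eff}$ is nondecreasing. At the fixed point the same identity gives $(1+\mathcal P\nu)\partial_\lambda v^{\rm eff}\ge1$, which is Eq. (13).

*Proof of Theorem 1 —* **Step 1: every layer is a fixed point.** By Eq. (13), $H(V,\cdot)$ decreases strictly up to $\lambda_0(V)$ and increases strictly afterwards. Also $\partial_VH\ge1$.

A level curve with $h<h_*$ therefore enters at the foot, turns around and returns to the foot. A level with $h>h_*$ has two arcs. The one with $\lambda<\lambda_0$ runs from foot to top. The other runs from top to foot, and is empty by Eq. (2).

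For $\lambda<\lambda_0(0)$, the condition $h_\sigma^-<H(0,\lambda)<h_\sigma^+$ is equivalent to $\alpha_\sigma<\lambda<\beta_\sigma$. Integrating over $\sigma$ gives

$$
\Gamma'\big(H(0,\lambda)\big)=\vartheta_{\rm in}(\lambda). \tag{14}
$$

Transport along level curves now gives the occupation stated in the theorem. Integrating $dG=\vartheta\,dH$ in $\lambda$ yields $G=\Gamma(H)$ for $\lambda<\lambda_0$ and $G=\Gamma(\min(H,h_*))$ for $\lambda>\lambda_0$. In both cases $G=\Gamma(B)$, so $H=\mathcal F[H]$. The current is $-J=G(V,\infty)/2\pi=\Gamma(h_*)/2\pi$.

**Step 2: contraction for $\theta<1$.** Let $X$ be the set of functions on $[0,U]\times\mathbb R$ with $H-\lambda^2/2$ bounded and continuous. Since $\int\alpha_\sigma^2\,d\sigma<\infty$, the function $\Gamma$ is bounded, and $\mathcal F$ maps $X$ into itself. Adding a constant to $H$ leaves $\mathcal F[H]$ unchanged.

We use the familiar principle that an order-preserving map commuting with constants is nonexpansive [17]. Suppose $d_-\le\tilde H-H\le d_+$. The quantities $B$, $h_\sigma^\pm$ and their median are built from values of $H$ by minima and maxima. Each of them therefore changes by an amount in $[d_-,d_+]$.

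The integral of the median over $\sigma$ thus changes by an amount in $[\theta d_-,\theta d_+]$. The remaining term $\int h_\sigma^+d\sigma$ does not depend on $(V,\lambda)$. Since $p$ is a probability density,

$$
\operatorname{osc}\big(\mathcal F[\tilde H]-\mathcal F[H]\big)\le\theta\operatorname{osc}(\tilde H-H),
$$

where $\operatorname{osc}=\sup-\inf$. Banach's theorem on $X$ modulo constants gives a unique fixed point and geometric convergence. Equation (4) fixes the additive constant.

**Step 3: the fixed point is a layer.** Set $G=\Gamma(B)$. Then $H$ is smooth in $\lambda$, and $\partial_\lambda H-\lambda$ is bounded. Where $B\neq H$, the function $B$ is locally constant in $\lambda$. So almost everywhere

$$
\partial_\lambda G=\vartheta\,\partial_\lambda H,\qquad \vartheta:=\mathbf 1_{\{B=H\}}\,\Gamma'(H)\in[0,\theta].
$$

This $\vartheta$ has the required decay because $h_\sigma^+\le\alpha_\sigma^2/2+\text{const}$. Differentiating Eq. (4) gives $\partial_\lambda H=\lambda^{\rm dr}$. By Eq. (13), $H(V,\cdot)$ has a single minimum.

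Next compare two heights $V$ and $V+\delta$, which share the same $\Gamma$ and $h_*$. Let $d_\pm$ be the supremum and infimum of $H(V+\delta,\cdot)-H(V,\cdot)$. Since $0\le\Gamma'\le\theta$,

$$
d_-\ge\delta+\theta\min(d_-,0),\qquad d_+\le\delta+\theta\max(d_+,0).
$$

Hence $\delta\le d_-\le d_+\le\delta/(1-\theta)$. So $H$ is Lipschitz in $V$, and $\min_\lambda H<h_*$ for $V<U$.

It follows that $B\ne H$ exactly on the set $\{\lambda>\lambda_0,\ H>h_*\}$, where $G$ is constant. Therefore $dG=\vartheta\,dH$ in both variables, and differentiating Eq. (4) in $V$ gives $\partial_VH=1^{\rm dr}$. Equality of the mixed derivatives of $G$ is the first line of Eq. (2). Equation (14) gives the condition at the foot. At the top, $H>h_*$ for $\lambda>\lambda_0$, so $\vartheta=0$ there.

**Step 4: existence at $T=0$.** Apply Steps 2 and 3 to $\vartheta_{\rm in}=\theta\,\mathbf 1_{[\lambda_1,\lambda_2]}$, and let $\theta\uparrow1$. The incoming flux $f=-\vartheta\lambda^{\rm dr}\mathbf 1_{\{\lambda<\lambda_0\}}$ at the foot is nonnegative and supported in $[\lambda_1,\lambda_2]$. The dressing equation gives $f\le|\lambda_1|+\mathcal Pf$. Since $\sup\mathcal P\mathbf 1_{[\lambda_1,\lambda_2]}<1$, we obtain

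$$
|G|\le\int f\,d\lambda\le C, \tag{15}
$$

with $C$ independent of $\theta$ and $U$.

Thus $H\ge\lambda^2/2-C$, while $h^+_\sigma\le\lambda_1^2/2$. All occupations are therefore supported in one bounded interval. The gradients $(1^{\rm dr},\lambda^{\rm dr})$ of $H$ are then locally bounded, uniformly in $\theta$.

By the Arzelà-Ascoli theorem, a subsequence converges locally uniformly. By dominated convergence, the limit is a fixed point with $\theta=1$. It is Lipschitz in $V$ with slope at least one, so the remaining arguments of Step 3 show that it is a layer.

**Step 5: uniqueness at $T=0$.** Now $h^\pm_\sigma=h^\pm$ do not depend on $\sigma$. Take two fixed points. Choose $\Lambda>|\lambda_1|$ so large that, for $|\lambda|\ge\Lambda$, each is monotone in $\lambda$ and exceeds its own $h^+$ and $h_*$.

For each of them, $\operatorname{med}(h^-,B,h^+)$ is built from values of $H$ on the rectangle $[0,U]\times[-\Lambda,\Lambda]$ alone. It equals the constant $h^+$ for $\lambda<-\Lambda$. From any point of the rectangle, $\mathcal P$ gives this half-line a weight of at least some $\eta>0$.

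The argument of Step 2 now bounds the oscillation of $\tilde H-H$ on the rectangle by $1-\eta$ times itself. The difference is therefore constant there. Hence $\tilde G=G$ and $\tilde H=H$. ∎

*The outer flow —* With $\xi=x/t$, Eq. (1) outside the slope becomes $(v^{\rm eff}-\xi)\partial_\xi\vartheta=0$. The standard solution [7] switches occupation at the rapidity where $v^{\rm eff}=\xi$. By Eq. (13), this is a single cut $\kappa$.

Moving the cut changes any $f^{\rm dr}$ by an amount proportional to $f^{\rm dr}(\kappa)$. For $f=\lambda-\xi$ this factor vanishes. Differentiating $(\lambda-\xi)^{\rm dr}(\kappa)=0$ therefore gives

$$
\frac{d\xi}{d\kappa}=\partial_\lambda v^{\rm eff}\big|_{\lambda=\kappa}>0. \tag{16}
$$

At $\kappa=\lambda_0(0)$ the state is the foot state and $\xi=0$, while $\xi\to\infty$ as $\kappa\to\infty$. So Eq. (5) covers each ray ahead of the piston exactly once. The same construction joins the top state to the vacuum.

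At $T=0$, the state $\vartheta^\kappa$ changes only for $\kappa_-<\kappa<b$. This gives Eq. (8).

*Moving Fermi seas —* Consider a single sea with density $n$ and mean velocity $u$. Its edges move at $u\pm c(n)$, where $c^2=n\mu_{\rm eq}'$ [14].

Put $y=\lambda-u$. Then $G=G_0+uN$, with $G_0=\int^y\vartheta y^{\rm dr}$ and $N=\int^y\vartheta1^{\rm dr}$. Hence

$$
H=V+\tfrac12u^2+\big[\tfrac12y^2+\mathcal PG_0\big]+u\,[\,y+\mathcal PN\,].
$$

At the left edge the first bracket equals $\mu_{\rm eq}(n)$, because $G_0$ is the ground-state dressed energy, which vanishes there. The second bracket has the same derivative as $N$ inside the sea, and equals $N$ at $y=0$ by symmetry. It therefore vanishes at the left edge. With $J=-nu$ we obtain Bernoulli's law,

$$
H(\text{left edge})=V+\mu_{\rm eq}(n)+\frac{J^2}{2n^2},\qquad
H(\text{right edge})=H(\text{left edge})-2\pi J. \tag{17}
$$

Now move only the right edge outward. The current $nu$ changes by $(u+c)\,dn$, so $n\,du=c\,dn$. Then $d(nc)=n\,d(u+c)$, which is positive by Eq. (16). Thus $nc(n)$ increases strictly with $n$.

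The bracket in Eq. (6) has derivative $(c^2-J^2/n^2)/n$. It therefore has a single critical point $n_*$, which is its minimum, and there $J=n_*c(n_*)$.

*Proof of Theorem 2 —* The incoming rapidity $\lambda_1$ satisfies $\lambda_1<\lambda_0(0)$. Otherwise the layer would be empty, which gives $\lambda_0=0>\lambda_1$, a contradiction. So $h^+=\mu$, and there are three cases.

**Case $h_*\ge\mu$.** Here $J=0$ and $G=\Gamma(H)$ everywhere. For each $V$, the equation $H=\lambda^2/2+V+\mathcal P\Gamma(H)$ has at most one solution. Indeed, $\Gamma(H)$ has bounded support, and $\mathcal P$ restricted to a bounded interval is a strict contraction.

The equation is invariant under $\lambda\to-\lambda$, so $H$ is even. The foot state is then the mirror-symmetric one, and $\mu=U_+$. The top is empty, so $U=h_*\ge U_+$.

Conversely, this case occurs for large $U$, because $h_*\ge U-C$ by Eq. (15) and $\mu\le\lambda_1^2/2$. That layer is empty for $V\ge U_+$, where $H=\lambda^2/2+V$ solves the equation. Cutting or extending it gives a solution for every $U\ge U_+$. By Theorem 1 it is the only one.

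**Case $h_*\le h^-$.** Nothing is reflected. Since $\min H(0,\cdot)<h_*\le h^-$, we have $\lambda_2<\lambda_0(0)$. The foot state is therefore the full incoming sea, and $v_p>v_s$. Equation (17) at the foot and at the top gives

$$
\mu_0+\tfrac12v_p^2=\mu\ge U+W(n_0v_p),
$$

that is, $U\le U_-$.

Conversely, if $v_p>v_s$ and $U\le U_-$, Eq. (17) has a root $n(V)\le n_*$ for every $V\in[0,U]$, with $n(0)=n_0$. The edges of these seas lie on level curves of $H$, and both move towards the top. They form a layer, which is the only one by Theorem 1.

**Case $h^-<h_*<\mu$.** The top state is a single sea. Its left edge has $H=\mu$, and its right edge is $\lambda_0(U)$, where $v^{\rm eff}=0$. It is therefore sonic, so $n=n_*$, and Eq. (17) gives Eq. (7). Also $2\pi J=\mu-h_*$.

The reflected rapidities at the foot are those $\lambda>\lambda_0$ with $h^-<H<h_*$. They join the incoming ones if $\lambda_2\ge\lambda_0$, and form a separate sea otherwise. This gives the stated foot states.

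Finally, suppose $b\le\lambda_2$. The foot state would then be a single subsonic sea with $n_*<n\le n_0$. This implies $W(J)>J^2/2n_*^2>J^2/2n^2$. Equations (7) and (17) would give $U<\mu_{\rm eq}(n)\le\mu_0$, contrary to assumption. ∎

*Derivation of the weak-coupling formulas —* At leading order, $\mu_{\rm eq}=gn$, and a single sea has half-width $2\sqrt{gn}$ [14,18]. In the units of the main text, $\lambda_{1,2}=-v\mp2$ and $W=\tfrac32J^{2/3}$. The sea edges are twice the Riemann invariants of the GPE-Whitham equations, and they move at the corresponding Whitham velocities [10,11].

For a detached shock, write the plateau density as $(1+s)^2$. Its left edge must be $\lambda_1$, so $u=2s-v$ and $b=2+4s-v$. Equation (17) then gives $\mu$ and $J$ in Eq. (9).

Inside a single sea, $v^{\rm eff}=(u+\lambda)/2$, so $v^{\rm eff}(\lambda_2)=1+s-v$. This yields $v_-$ and the condition $s\ge v-1$. The condition $s\le v/2$ expresses $J\ge0$.

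For an attached shock, $G=H-\mu$ on both seas, because $H(0,a)=H(0,\lambda_2)$. So $(1-\mathcal P)G=\lambda^2/2-\mu$ on both. For small $g$, the operator $1-\mathcal P$ becomes $g|\partial_\lambda|$, and $G'$ vanishes at the edges at leading order [18]. Thus

$$
\frac g\pi\,{\rm P}\!\!\int\frac{G'(\lambda')}{\lambda-\lambda'}\,d\lambda'=\frac{\lambda^2}{2}-\mu\qquad\text{on the seas}.
$$

We solve this by the resolvent method of Ref. [19]. Define

$$
Y(\zeta)=\frac{\zeta^2}{2}-\mu-\frac g\pi\int\frac{G'(\lambda')}{\zeta-\lambda'}\,d\lambda' .
$$

This function changes sign across the seas and vanishes at their edges. Hence $Y^2$ is entire. Expanding at infinity with $\int G'=-2\pi J$, and passing to the units of the main text, gives

$$
4Y^2=\zeta^4-4\mu\zeta^2+8J\zeta+\text{const}=(\zeta-\lambda_1)(\zeta-\lambda_2)(\zeta-a)(\zeta-b).
$$

There is no cubic term, so $a,b=v\mp2s$ for some $s\ge0$. The right side then equals

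$$
\big[(\zeta+v)^2-4\big]\big[(\zeta-v)^2-4s^2\big].
$$

Comparing coefficients gives $\mu=v^2/2+1+s^2$ and $J=v(1-s^2)$. The conditions $J\ge0$ and $a\ge\lambda_2$ give the stated range of $s$.

Let $(r_1,\dots,r_4)=(\lambda_1,\lambda_2,a,b)/2$. The Whitham velocity of the third invariant is [2,3]

$$
v_3=\frac12\sum_ir_i+\frac{(r_4-r_3)(r_3-r_2)K(M)}{(r_4-r_2)E(M)-(r_3-r_2)K(M)},\qquad
M=\frac{(r_2-r_1)(r_4-r_3)}{(r_4-r_2)(r_3-r_1)} .
$$

Substituting the edges gives $v_-=v+v_3$ in Eq. (10). At the leading edge $r_3\to r_4$, which gives $v_+=2r-1/r$ with $r=(b+v)/2$, for both types of shock.

The periodic wave has minimum density $(r_4-r_3-r_2+r_1)^2/4=(1-s)^2$ and amplitude $(r_4-r_3)(r_2-r_1)=4s$ [3,5]. Its maximum is therefore $(1+s)^2$.

The two branches agree at $s=v-1$. On each of them, $\mu$ increases and $J$ decreases with $s$. For Eq. (10) this is evident, and for Eq. (9) it follows from

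$$
\frac{d\mu}{ds}=2(1+3s-v)>0,\qquad \frac{dJ}{ds}=-(1+s)\frac{d\mu}{ds}.
$$

So $\mu-\tfrac32J^{2/3}$ increases strictly with $s$, and the root is unique. Its values at the two ends of the range of $s$ give Eq. (12).
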